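# Splines on Polyhedral Meshes in Higher Dimensions and Koszul Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the degree from which the dimension of the space of $C^r$ splines on a polyhedral mesh in $\mathbb R^n$ is given by its Hilbert polynomial. In the plane, DiPasquale bounded this degree in terms of $r$ and the number of sides of a cell. We treat $n\ge 3$ by means of Koszul complexes whose coefficients are spline modules. This allows us to: 1) bound the degree for every mesh in every dimension, 2) show that for $n\ge3$ it can grow linearly with the number of cells, even when the cells and the vertex stars have bounded complexity, and 3) show that for meshes of tetrahedra, pyramids, prisms and hexahedra with at most $\nu$ cells at a vertex, its worst-case order is $\nu(r+1)$.

## 1. Introduction

A spline on a mesh $\Delta\subset\mathbb R^n$ is a function of class $C^r$ that is polynomial on each cell. The splines of degree at most $d$ form a vector space $\mathcal S^r_d(\Delta)$, whose dimension counts the degrees of freedom available for approximation on $\Delta$.

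The algebraic study of this dimension goes back to Billera [2], Billera and Rose [3], and Schenck and Stillman [11]. For large $d$ the dimension equals a polynomial $\mathsf{HP}(d)$. To use this polynomial one needs a bound on the *postulation number* $\wp^r(\Delta)$, the largest $d$ for which the two differ. For planar triangulations, Hong [9] proved $\wp^r\le 3r+1$. Wu and Deng recently improved this to $3r$ [13], a value which is attained for $r=1$ [12]. On tetrahedral meshes, Alfeld, Schumaker and Sirvent [1] constructed local bases for $d>8r$. For planar meshes of convex polygons, McDonald and Schenck [10] computed $\mathsf{HP}$. DiPasquale [7] showed that their formula holds for $d\ge(2F-1)(r+1)-2$ when each cell has at most $F$ sides. None of these degrees depends on the size of the mesh.

In this paper we consider the same problem for polyhedral meshes in dimension $n\ge3$. The problem is formulated in every dimension in [7], but beyond the plane the explicit bounds there require the spline module to have small projective dimension. To our knowledge no comparable bound was available for general meshes, and it was not known whether a bound independent of the size of the mesh exists.

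We answer both questions. Call a common facet of two cells a *wall*. Given a linear subspace $W\subseteq\mathbb P^n$, join two cells if they share a wall whose hyperplane contains $W$, and call the connected components *$W$-clusters*. Let $h_1(\Delta)$ be the largest number of hyperplanes spanned by the walls of the cells of one $W$-cluster, as $W$ ranges over all lines.

**Theorem 1.1** (Theorem 4.3). *For every mesh $\Delta\subset\mathbb R^n$ and every $r\ge 0$,*
$$\dim\mathcal S^r_d(\Delta)=\mathsf{HP}(d)\qquad\text{for all } d\ge h_1(\Delta)(r+1)-n .$$

In the plane the cluster of a line has at most two cells, so $h_1\le 2F-1$ and we recover DiPasquale's bound. In space, such a cluster can run through the whole mesh. Our second result shows that long clusters really do delay the dimension formula.

**Theorem 1.2** (Theorem 6.2). *For every $N\ge10$ there is a subdivision $\Delta_N$ of a box in $\mathbb R^3$ into $10N$ convex cells, with at most six facets per cell and at most ten cells at each vertex, such that*
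$$\wp^r(\Delta_N)\ge (N+1)(r+1)-2\qquad\text{for all } r\ge0 .$$

Thus no bound in terms of $r$ and the local combinatorics exists, even for continuous splines. The example also shows that Theorem 1.1 is sharp up to a constant factor. Both conclusions extend to every $n\ge3$.

For the four cell types commonly used in finite element computations, a local bound does hold, and we find its order.

**Theorem 1.3** (Corollary 5.4 and Theorem 6.3). *Suppose that the cells of $\Delta\subset\mathbb R^3$ are tetrahedra, quadrilateral pyramids, triangular prisms and cubes, up to combinatorial equivalence. If at most $\nu$ cells meet at each vertex, then $\wp^r(\Delta)<26\nu(r+1)$. For every multiple $\nu\ge36$ of $4$, some such mesh has $\wp^r(\Delta)\ge\nu(r+1)/4-2$.*

Koszul complexes also appear in the work of Checa, DiPasquale, Mazón, Nguyễn, Sega, Udanshive, Van Tuyl and Villamizar [4]. On the fan of an essential arrangement in $\mathbb R^3$, they control the error in the dimension formula by a Koszul complex on powers of the equations of the planes. Its homology has finite length, and bounding its degrees bounds the postulation number. Their comparison uses that any two planes meet along a face of the fan, which fails on a general mesh. We let the coefficients of the Koszul complex vary from term to term among spline modules. One complex of this kind lowers the smoothness, and a second one shrinks the support to clusters.

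Several ingredients have earlier sources. Clusters come from the graphs of [10], and they are essentially the components of the lattice complexes of [6]. The second complex is the Čech-type complex of [7], where it is shown to be exact for clusters of hyperplanes. Complexes that are exact only off a small set were used by Gruson, Lazarsfeld and Peskine [8], and that method was brought to splines in [7]. The induction in Proposition 3.3 is in the spirit of the approximation method of Derksen and Sidman [5].

### 1.1. Structure of the paper

Section 2 fixes notation and recalls the cohomological tools. Section 3 introduces Koszul complexes of spline modules. In Section 4 we prove Theorem 1.1, and in Section 5 we refine it for $n=3$. Section 6 contains the lower bounds.

## 2. Preliminaries

Throughout, $R=\mathbb R[x_0,\dots,x_n]$ with $n\geq 1$, $\mathfrak m$ is its homogeneous maximal ideal, and $\mathbb P^n=\operatorname{Proj}R$. We fix $r\ge0$ and put $m=r+1$. All linear subspaces are real.

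### 2.1. Meshes and splines

A *mesh* $\Delta\subset\mathbb R^n$ is a finite set of convex $n$-dimensional polytopes, called *cells*, any two of which meet in a common (possibly empty) face. We assume that $\Delta$ is *hereditary*: the cells containing a given face are connected through walls containing that face. This holds for every subdivision of a convex polytope.

For a wall $\tau$, let $H_\tau\subset\mathbb P^n$ be the hyperplane that it spans, and let $\ell_\tau\in R_1$ be an equation of $H_\tau$. The *spline module* is
$$S=\{(f_\sigma)\in R^{\Delta}:\ \ell_\tau^{m}\text{ divides } f_\sigma-f_{\sigma'}\text{ for every wall }\tau=\sigma\cap\sigma'\}.$$
It is a graded subring of $R^\Delta$, and $S_d\cong\mathcal S^r_d(\Delta)$ by [3]. We write $\mathsf{HP}$ for its Hilbert polynomial and set
$$\delta(d)=\dim S_d-\mathsf{HP}(d),\qquad \wp^r(\Delta)=\max\{d\in\mathbb Z:\delta(d)\ne0\}.$$

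For a set $Q$ of cells, $S_Q\subseteq S$ denotes the splines that vanish on all cells outside $Q$, and $\chi_Q\in R^\Delta$ denotes the indicator of $Q$.

**Definition 2.1.** Let $h(Q)$ be the number of distinct hyperplanes $H_\tau$, where $\tau$ runs over all walls of all cells of $Q$. For $1\le k\le n$, let $h_k(\Delta)$ be the maximum of $h(Q)$ over all $W$-clusters $Q$ with $\dim W=k$.

A cell has at most one facet in a given hyperplane. Hence the clusters of hyperplanes are the single cells and the pairs of cells sharing a wall. If each cell has at most $F$ facets, then $h_{n-1}(\Delta)\le 2F-1$.

### 2.2. Sheaf cohomology

For a finitely generated graded module $M$ we write $\widetilde M$ for its sheaf on $\mathbb P^n$. Recall that $H^j(\widetilde M(d))\cong H^{j+1}_{\mathfrak m}(M)_d$ for $j\ge1$.

Recording the quotients $(f_\sigma-f_{\sigma'})/\ell_\tau^m$ identifies $S$ with the kernel of a map of free modules. Thus $S$ has depth at least two, and $S_d=H^0(\widetilde S(d))$. Since $\mathsf{HP}(d)$ is the Euler characteristic of $\widetilde S(d)$,
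$$\delta(d)=\sum_{j=1}^n(-1)^{j+1}\dim H^j(\widetilde S(d)).\tag{2.1}$$

We will use the following standard lemma (compare [8]).

**Lemma 2.2.** *Let $k\ge1$, and let $\cdots\to\mathcal K_1\to\mathcal K_0\to0$ be a bounded complex of coherent sheaves on $\mathbb P^n$. Suppose that its homology is supported in dimension less than $k$, and that $H^j(\mathcal K_p)=0$ for all $p\ge1$ and $j\ge k$. Then $H^j(\mathcal K_0)=0$ for all $j\ge k$.*

*Proof.* Call a sheaf good if its cohomology vanishes in all degrees $j\ge k$. The homology sheaves are good. Let $\mathcal B_p\subseteq\mathcal Z_p\subseteq \mathcal K_p$ be the boundaries and cycles. If $\mathcal B_p$ is good, then so is $\mathcal Z_p$. If $\mathcal Z_p$ is good and $p\ge1$, then $0\to\mathcal Z_p\to\mathcal K_p\to\mathcal B_{p-1}\to0$ shows that $\mathcal B_{p-1}$ is good. By descending induction, $\mathcal Z_0=\mathcal K_0$ is good. ∎

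## 3. Koszul complexes of spline modules

In this section we bound the cohomology of a spline module in terms of all of its hyperplanes.

### 3.1. Koszul complexes with varying coefficients

Let $V$ be a finite set, and regard $R^V$ as a ring under componentwise multiplication. Let $\boldsymbol y=(y_1,\dots,y_s)$ be homogeneous elements of $R$. Suppose that graded submodules $M_I\subseteq R^V$, for $I\subseteq\{1,\dots,s\}$, satisfy
$$y_iM_I\subseteq M_{I\setminus\{i\}}\qquad\text{for } i\in I.$$
Then the modules
$$\mathsf K_p=\bigoplus_{|I|=p}M_I\,e_I,\qquad \deg e_I=\sum_{i\in I}\deg y_i,$$
form a subcomplex $\mathsf K_\bullet(\boldsymbol y;M)$ of the Koszul complex on $\boldsymbol y$ with coefficients in $R^V$.

**Lemma 3.1.** *Let $\mathfrak p\subset R$ be a prime. Suppose that $u_1,\dots,u_s\in R_{\mathfrak p}^V$ satisfy $\sum u_iy_i=1$ and $u_i(M_I)_{\mathfrak p}\subseteq(M_{I\cup\{i\}})_{\mathfrak p}$ for all $i\notin I$. Then $\mathsf K_\bullet(\boldsymbol y;M)_{\mathfrak p}$ is exact.*

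*Proof.* The operator $\eta(\omega)=\sum_i u_i\,e_i\wedge\omega$ preserves the localized subcomplex, and $\partial\eta+\eta\partial$ is multiplication by $\sum u_iy_i=1$. ∎

### 3.2. Lowering the smoothness

The induction requires boundary conditions and varying orders of smoothness.

**Definition 3.2.** A *labelled graph* $G$ is a finite multigraph on a vertex set $V\sqcup\{*\}$ in which each edge $\tau$ carries a nonzero linear form $\ell_\tau$ and an integer $m_\tau\ge1$. With the convention $f_*=0$, put
$$S(G)=\{f\in R^V:\ \ell_\tau^{m_\tau}\text{ divides } f_a-f_b\text{ for each edge }\tau\text{ joining } a \text{ and } b\}.$$
The *weight* of $G$ is $|G|=\sum_H\max\{m_\tau:\ \ell_\tau\text{ defines }H\}$, summed over the distinct hyperplanes that occur.

If $G$ is a cycle through $*$, then $S(G)$ is isomorphic to the syzygy module of the powers $\ell_\tau^{m_\tau}$, which is the module of Koszul cycles used in [4]. If $Q$ is a set of cells, collapsing all other cells to $*$ gives a labelled graph with
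$$S(G)=S_Q,\qquad |G|=m\,h(Q).\tag{3.1}$$

**Proposition 3.3.** *Let $G$ be a labelled graph over a polynomial ring $R$ in $v\ge1$ variables. Then $H^j_{\mathfrak m}(S(G))_d=0$ for all $j$ and all $d>|G|-v$.*

*Proof.* We use induction on $v+|G|$. If $v=1$, then $S(G)$ agrees with $R^V$ in degrees at least $|G|$. It is therefore free with generators of degree at most $|G|$, and the claim follows. Now let $v\ge2$.

Suppose first that the forms $\ell_\tau$ do not span $R_1$. We may write $R=R'[t]$ with all $\ell_\tau\in R'$. Then $S(G)=S'[t]$, where $S'$ is the module of $G$ over $R'$, and
$$H^j_{\mathfrak m}(S(G))\cong H^{j-1}_{\mathfrak m'}(S')\otimes_{\mathbb R}t^{-1}\mathbb R[t^{-1}].$$
By induction this vanishes in degrees greater than $|G|-(v-1)-1$.

Otherwise, choose a basis $\boldsymbol y=(y_1,\dots,y_v)$ of $R_1$ among the forms $\ell_\tau$. For $I\subseteq\{1,\dots,v\}$, form $G_I$ by lowering $m_\tau$ by one whenever $\ell_\tau$ is proportional to some $y_i$ with $i\in I$, and deleting the edges whose exponent becomes zero. Put $M_I=S(G_I)$. Then $|G_I|=|G|-|I|$, and for $i\in I$,
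$$y_iM_I\subseteq M_{I\setminus\{i\}}\subseteq M_I .$$

Any prime $\mathfrak p\ne\mathfrak m$ misses some $y_i$. Lemma 3.1 applies with $u_i=1/y_i$ and all other $u_j=0$. Hence the homology of $\mathsf K_\bullet(\boldsymbol y;M)$ has finite length, and the associated complex of sheaves is exact.

For $p\ge1$, the module $\mathsf K_p$ is a sum of modules $S(G_I)(-p)$ with $|I|=p$. By induction its local cohomology vanishes in degrees greater than $(|G|-p-v)+p=|G|-v$. Apply Lemma 2.2 with $k=1$ to the complex twisted by $d$. It gives $H^j_{\mathfrak m}(S(G))_d=0$ for $j\ge2$ and $d>|G|-v$. The modules with $j=0,1$ vanish because $S(G)$, like $S$, has depth at least two. ∎

## 4. Dimension computations in high degree via clusters

We now replace the whole mesh by its clusters. For a linear subspace $W$, let $\Pi_W$ be the product of the powers $\ell_\tau^m$ over all walls with $W\not\subseteq H_\tau$.

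**Lemma 4.1.** *If $C$ is a $W$-cluster and $Q$ is any set of cells, then $\Pi_W\chi_C\,S_Q\subseteq S_{Q\cap C}$. If a prime $\mathfrak p$ does not contain $\Pi_W$, then $S_{\mathfrak p}=\bigoplus_C(S_C)_{\mathfrak p}$, where $C$ runs over the $W$-clusters.*

*Proof.* A wall $\tau$ between $C$ and its complement has $W\not\subseteq H_\tau$. So $\Pi_W\chi_C$ is a spline, which gives the first claim. The second follows from $\sum_C\chi_C=1$. ∎

Let $L_k\subseteq S$ be the sum of the modules $S_Q$ over all $W$-clusters $Q$ with $\dim W=k$. Part (1) of the next result is essentially [6, Theorem 4.3].

**Proposition 4.2.** *Let $1\le k\le n$.*

1. *The sheaf of $S/L_k$ is supported on a finite union of linear subspaces of dimension less than $k$.*
2. *If $M$ is a graded module with $L_k\subseteq M\subseteq S$, then $H^j(\widetilde M(d))=0$ for all $j\ge k$ and $d\ge m\,h_k(\Delta)-n$.*

*Proof.* Let $Q_1,\dots,Q_s$ be the distinct sets that occur as clusters of $k$-dimensional subspaces. Take $\boldsymbol y=(1,\dots,1)$ and $M_\emptyset=S$. For $I\ne\emptyset$, take $M_I=S_{Q_I}$, where $Q_I=\bigcap_{i\in I}Q_i$. The image of $\mathsf K_1\to\mathsf K_0$ is $L_k$.

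Let $Z$ be the union of all intersections of hyperplanes $H_\tau$ that have dimension less than $k$. Let $\mathfrak p$ be a point of the scheme $\mathbb P^n$ outside $Z$. The hyperplanes $H_\tau$ through $\mathfrak p$ meet in dimension at least $k$, so they all contain some $k$-dimensional subspace $W$. Then $\Pi_W\notin\mathfrak p$. Put $u_i=\chi_{Q_i}$ if $Q_i$ is a $W$-cluster, and $u_i=0$ otherwise. By Lemma 4.1 these elements satisfy the hypotheses of Lemma 3.1. So the complex is exact off $Z$, which proves (1).

For (2), replace $\mathsf K_0$ by $M$. The homology is still supported on $Z$. For $I\ne\emptyset$ we have $h(Q_I)\le h_k(\Delta)$. By (3.1) and Proposition 3.3 with $v=n+1$, the sheaves $\widetilde{\mathsf K}_p(d)$ with $p\ge1$ have no higher cohomology when $d\ge m\,h_k(\Delta)-n$. Now apply Lemma 2.2. ∎

Taking $k=1$ and $M=S$, and using (2.1), we obtain our first main result.

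**Theorem 4.3.** *For every mesh $\Delta\subset\mathbb R^n$, we have $\dim\mathcal S^r_d(\Delta)=\mathsf{HP}(d)$ for all $d\ge h_1(\Delta)(r+1)-n$.*

Taking $k=2$ shows that, in three dimensions, the Hilbert polynomial is a lower bound from a degree that depends only on $r$ and the cells.

**Corollary 4.4.** *Let $\Delta\subset\mathbb R^3$ be a mesh whose cells have at most $F$ facets. If $d\ge(2F-1)(r+1)-3$, then $\delta(d)=\dim H^1(\widetilde S(d))\ge0$.*

*Remark 4.5.* The proof of Theorem 4.3 uses only the labelled dual graph. It therefore applies to fans as well. It also applies to non-constant smoothness distributions, with $m\,h(Q)$ replaced by the weight from Definition 3.2.

## 5. The trivariate case

In this section $n=3$. A long column of cells in a structured mesh makes $h_1$ large, although its side walls may meet the line $W$ in only a few points. We show that it suffices to count these points.

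Fix a line $W$, and call a wall $\tau$ *axial* if $W\subseteq H_\tau$. A cell has at most two axial walls. Indeed, given three linear forms that vanish on $W$ and are positive at an interior point of the cell, one is a nonnegative combination of the other two. Hence every $W$-cluster is a single cell, a path or a cycle.

**Definition 5.1.** For a cell $\sigma$, let $\Lambda_\sigma$ be the product of the forms $\ell_\tau$ over its non-axial walls. For a $W$-cluster $C$, let $\kappa(W,C)$ be the degree of the least common multiple of the binary forms $\Lambda_\sigma|_W$, for $\sigma\in C$. Let $\kappa(\Delta)$ be the maximum of $\kappa(W,C)$ over all lines $W$ and all $W$-clusters $C$.

We have $\kappa(\Delta)\le h_1(\Delta)$. Taking a general line shows that no cell has more than $\kappa(\Delta)$ walls, so $h_2(\Delta)\le2\kappa(\Delta)$.

### 5.1. Splines supported on a cluster

Choose coordinates $R=\mathbb R[x,y,z,w]$ in which $W$ has ideal $\mathfrak q=\langle x,y\rangle$. If $\tau_1,\tau_2$ are two axial walls of one cell, their forms generate $\mathfrak q$. Therefore
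$$\mathfrak q^{2m-1}\subseteq\langle\ell_{\tau_1}^m,\ell_{\tau_2}^m\rangle.\tag{5.1}$$

**Lemma 5.2.** *Let $C$ be a $W$-cluster with at least two cells. There is a homogeneous $\beta\in S_C$ of degree $(4m-2)\kappa(W,C)$ such that $\Lambda_\sigma^m$ divides $\beta_\sigma$ and $\beta_\sigma\notin\mathfrak q$ for all $\sigma\in C$.*

*Proof.* For $f\in R$, let $\bar f\in\mathbb R[z,w]$ be the result of setting $x=y=0$. Let $P$ be the least common multiple of the forms $\bar\Lambda_\sigma$, for $\sigma\in C$.

Let $\tau=\sigma\cap\sigma'$ be an axial wall in $C$. Each linear factor $\ell$ of $\Lambda_\sigma\Lambda_{\sigma'}$ can be written $\bar\ell\,(1+\ell'/\bar\ell)$, where $\ell'\in\mathbb R[x,y]_1$ and $\bar\ell$ divides $P$. Expand $(\Lambda_\sigma\Lambda_{\sigma'})^{-m}$ as a power series in $x,y$ over $\mathbb R(z,w)$. Its term of order $j$ becomes a polynomial after multiplication by $P^{2m+j}$.

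Thus the terms of order at most $2m-2$ in $P^{4m-2}(\Lambda_\sigma\Lambda_{\sigma'})^{-m}$ form a homogeneous polynomial. Multiplying it by $(\Lambda_\sigma\Lambda_{\sigma'})^m$ gives a form $b_\tau$ with
$$b_\tau\in\langle(\Lambda_\sigma\Lambda_{\sigma'})^m\rangle,\qquad b_\tau\equiv P^{4m-2}\pmod{\mathfrak q^{2m-1}}.$$

If $\sigma\in C$ has one axial wall $\tau$, put $\beta_\sigma=b_\tau$. Suppose it has two, $\tau_1$ and $\tau_2$. Since $\mathfrak q^{2m-1}$ is $\mathfrak q$-primary and $\Lambda_\sigma\notin\mathfrak q$, the quotient $(b_{\tau_1}-b_{\tau_2})/\Lambda_\sigma^m$ lies in $\mathfrak q^{2m-1}$. By (5.1) it equals $a_1\ell_{\tau_1}^m-a_2\ell_{\tau_2}^m$ for some forms $a_1,a_2$. Put
$$\beta_\sigma=b_{\tau_1}-\Lambda_\sigma^ma_1\ell_{\tau_1}^m=b_{\tau_2}-\Lambda_\sigma^ma_2\ell_{\tau_2}^m .$$

In both cases $\Lambda_\sigma^m$ divides $\beta_\sigma$, and $\beta_\sigma\equiv b_\tau$ modulo $\ell_\tau^m$ for each axial wall $\tau$ of $\sigma$. So $\beta$, extended by zero, is a spline. Finally, $\beta_\sigma\equiv P^{4m-2}\not\equiv0$ modulo $\mathfrak q$. ∎

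**Theorem 5.3.** *For every mesh $\Delta\subset\mathbb R^3$, we have $\dim\mathcal S^r_d(\Delta)=\mathsf{HP}(d)$ for all*
$$d\ge(4r+2)\kappa(\Delta)+2r-1.$$

*Proof.* Such a $d$ satisfies $d\ge m\,h_2(\Delta)-3$. By Proposition 4.2 and (2.1), it remains to show that $H^1(\widetilde S(d))=0$. Put $T=S/L_2$. We prove the vanishing for $L_2$ and for $T$.

*Step 1: the module $L_2$.* For a wall $\tau=\sigma\cap\sigma'$, write $S_\tau=S_{\{\sigma,\sigma'\}}$ and $S_\sigma=S_{\{\sigma\}}$. We claim that there is an exact sequence
$$0\to\bigoplus_{\tau=\sigma\cap\sigma'}(S_\sigma\oplus S_{\sigma'})\to\bigoplus_\sigma S_\sigma\oplus\bigoplus_\tau S_\tau\to L_2\to0 .$$
Let $(g^\sigma,f^\tau)$ be in the kernel of the summation map, so that $g^\sigma_\sigma+\sum_{\tau\subset\sigma}f^\tau_\sigma=0$ for each cell $\sigma$. Every term other than $f^\tau_\sigma$ is divisible by $\ell_\tau^m$, hence so is $f^\tau_\sigma$. Thus $f^\tau\in S_\sigma\oplus S_{\sigma'}$. Conversely, any such $f^\tau$ determine the $g^\sigma$. This proves the claim, and Proposition 3.3 gives $H^1(\widetilde L_2(d))=0$.

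*Step 2: generators along a line.* Let $C$ be a $W$-cluster with at least three cells. There are finitely many such pairs $(W,C)$, since $W$ is then the intersection of two planes $H_\tau$. Take $\beta$ from Lemma 5.2, and let $D$ be its degree.

Let $E\subseteq\mathbb R[x,y]^C$ be the graded module of tuples satisfying the smoothness conditions across the axial walls. Then $\beta E\subseteq S_C$. Only the axial conditions survive localization at $\mathfrak q$, so by flatness $(S_C)_{\mathfrak q}=E\otimes_{\mathbb R[x,y]}R_{\mathfrak q}$. The componentwise inverse of $\beta$ on $C$ also satisfies these conditions. Hence $\beta E$ generates $(S_C)_{\mathfrak q}$.

*Step 3: their annihilators.* We claim that $\beta g\in L_2$ if $g\in E$ is homogeneous of degree at least $2m-1$. If $\sigma\in C$ has one axial wall $\tau$, put $g^\tau_\sigma=g_\sigma$. If it has two, use (5.1) to write $g_\sigma=a_1\ell_{\tau_1}^m+a_2\ell_{\tau_2}^m$ with $a_1,a_2\in\mathbb R[x,y]$, and put
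$$g^{\tau_1}_\sigma=a_2\ell_{\tau_2}^m,\qquad g^{\tau_2}_\sigma=a_1\ell_{\tau_1}^m.$$
Each $g^\tau$, extended by zero, lies in $E$, and $g=\sum_\tau g^\tau$. Since $\beta g^\tau\in S_\tau$, the claim follows. Consequently, for $g\in E_j$ with $j\le2m-2$, the class of $\beta g$ in $T$ is annihilated by $\mathfrak q^{2m-1-j}$.

*Step 4: the module $T$.* Let $(W,C)$ run over the pairs of Step 2, and let $g$ run over bases of $E_j$ for $0\le j\le2m-2$. The classes of the splines $\beta g$ define a map
$$\bigoplus (R/\mathfrak q^{2m-1-j})(-D-j)\longrightarrow T .$$
By Proposition 4.2(1), the support of $\widetilde T$ lies in finitely many lines. The map is surjective at the generic point of each of them, by Lemma 4.1 and Steps 2 and 3; clusters with at most two cells satisfy $S_C\subseteq L_2$ and contribute nothing. So the cokernel sheaf has finite support. The kernel sheaf has dimension at most one. It follows that the induced map on $H^1$ is surjective in every degree.

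The sheaf of $R/\mathfrak q^t$ is filtered by copies of $\mathcal O_W(-i)$ with $0\le i<t$. Its twist by $e$ therefore has no $H^1$ when $e\ge t-2$. Thus $H^1(\widetilde T(d))=0$ as soon as $d\ge D+2m-3$ for all the pairs $(W,C)$. This holds because $D\le(4r+2)\kappa(\Delta)$. ∎

### 5.2. The standard finite element cells

**Corollary 5.4.** *Suppose that each cell of $\Delta\subset\mathbb R^3$ is combinatorially a tetrahedron, a quadrilateral pyramid, a triangular prism or a cube, and that each vertex lies in at most $\nu$ cells. Then $\kappa(\Delta)\le6\nu$ and $\wp^r(\Delta)<26\nu(r+1)$.*

*Proof.* Let $C$ be a $W$-cluster. If $C$ is a single cell, then $\kappa(W,C)\le6$.

Suppose that $W$ meets a cell of $C$ in a point $p$. Then $p$ lies on each axial wall of that cell, and inductively in every cell of $C$. The cells of $C$ thus share a face, and hence a vertex. So $|C|\le\nu$ and $\kappa(W,C)\le6\nu$.

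Suppose finally that $|C|\ge2$ and that $W$ misses all cells of $C$. For an axial wall $\tau$ in $C$, the lines spanned by its sides cut out a divisor $D_\tau$ on $W$ of degree at most four. In either cell containing $\tau$, the planes of the facets that share an edge with $\tau$ cut out exactly $D_\tau$.

In each of the four cell types, at most one facet fails to share an edge with a given facet. Two axial walls $\tau,\tau'$ of the same cell are disjoint, since their planes meet in $W$. So every other facet of that cell shares an edge with both of them, and $D_\tau=D_{\tau'}$. Hence $D_\tau$ is constant along $C$. At most two cells of $C$ have a single axial wall, and each of them contributes at most one further point. Therefore $\kappa(W,C)\le6$.

The bound on $\wp^r(\Delta)$ now follows from Theorem 5.3. ∎

## 6. Meshes with large postulation number

The lower bounds come from two clusters of the same line that are connected at many of its points.

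**Proposition 6.1.** *Let $\Delta\subset\mathbb R^3$ be a mesh whose cells have at most $F$ facets. Let $W$ be a line, and let $C\ne C'$ be $W$-clusters with at least three cells each. Suppose that $\xi_1,\dots,\xi_s\in W$ are distinct points such that, for each $i$, the sets $C$ and $C'$ lie in the same $\xi_i$-cluster. Then*
$$\delta(d)\ge s(r+1)-d-1\qquad\text{for all } d\ge(2F-1)(r+1)-3 .$$

*Proof.* For $f\in S$, the binary form $f_\sigma|_W$ is the same for all cells $\sigma$ of a $W$-cluster. Define a graded $R$-linear map
$$\rho\colon S\to R/\mathfrak q,\qquad\rho(f)=f_\sigma|_W-f_{\sigma'}|_W\quad(\sigma\in C,\ \sigma'\in C'),$$
where $\mathfrak q$ is the ideal of $W$. A spline supported on at most two cells vanishes on some cell of $C$ and on some cell of $C'$. So $M=\ker\rho$ contains $L_2$. The map $\rho$ is nonzero, because $\rho(\Pi_W\chi_C)=\Pi_W|_W$.

For each $i$, some path from $\sigma$ to $\sigma'$ crosses only walls whose planes contain $\xi_i$. Thus $f_\sigma-f_{\sigma'}$ is a combination of $m$-th powers of linear forms vanishing at $\xi_i$, and $\rho(f)$ vanishes to order at least $m$ at $\xi_i$. The sheaf of the nonzero ideal $\rho(S)$ is therefore $\mathcal O_W(-t)$ with $t\ge sm$.

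In the stated range, $H^2(\widetilde M(d))=0$ by Proposition 4.2. Hence $H^1(\widetilde S(d))$ surjects onto $H^1(\mathcal O_W(d-t))$, which has dimension at least $sm-d-1$. Corollary 4.4 completes the proof. ∎

### 6.1. Two columns in a box

We construct a subdivision $\Delta_N$ of $[-3,3]\times[-1,1]\times[0,N]$. Choose distinct numbers $a_0,\dots,a_N\in[1,2]$, let $\iota(x,y,z)=(-x,-y,z)$, and put
$$o_i=(-3,-1,i),\qquad t_i=(-3,1,i),\qquad v_i=(-3+a_i,-1,i).$$
For $1\le i\le N$, let $P_i$ be the convex hull of the triangles $o_{i-1}t_{i-1}v_{i-1}$ and $o_it_iv_i$.

Suppose that $a_i>a_{i-1}$; the other case is obtained by turning the layer upside down. Then $P_i$ is the part of the layer $i-1\le z\le i$ of the box on which
$$x+3\le \tfrac12a_i(1-y),\qquad x+3\le \tfrac12a_{i-1}(1-y)+(a_i-a_{i-1})(z-i+1).\tag{6.1}$$
It has six facets: two horizontal triangles, two quadrilaterals on the boundary of the box, and the two *side triangles* $t_{i-1}t_iv_i$ and $t_{i-1}v_{i-1}v_i$. It is disjoint from $\iota P_i$.

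The center $c_i=(0,0,i-\frac12)$ of the layer violates both inequalities (6.1). So a ray from $c_i$ that enters $P_i$ stays in $P_i$ until it leaves the layer, and likewise for $\iota P_i$. The rest of the layer is therefore subdivided by the cones with apex $c_i$ over the following eight polygons:

- the four side triangles of $P_i$ and $\iota P_i$;
- two trapezoids, in the planes $y=\pm1$;
- the two parallelograms with vertices $t_j,v_j,\iota t_j,\iota v_j$, for $j=i-1,i$.

Consecutive layers induce the same subdivision of their common rectangle. We obtain a mesh $\Delta_N$ with $10N$ cells, each with at most six facets. The vertex $c_i$ lies in eight cells. Every other vertex lies in at most five cells of each of at most two layers.

**Theorem 6.2.** *For $N\ge10$, $r\ge0$ and $d\ge11(r+1)-3$,*
$$\dim\mathcal S^r_d(\Delta_N)-\mathsf{HP}(d)\ge(N+1)(r+1)-d-1 .$$
*In particular, $\wp^r(\Delta_N)\ge(N+1)(r+1)-2$.*

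*Proof.* Let $W$ be the line at infinity of the horizontal planes, so that the axial walls are the horizontal ones. Then $C=\{P_1,\dots,P_N\}$ and $C'=\iota C$ are distinct $W$-clusters. For $0\le j\le N$, let $\xi_j\in W$ be the direction of $v_j-t_j=(a_j,-2,0)$. These $N+1$ points are distinct.

Fix $j$, and choose a layer $i\in\{j,j+1\}$. One side triangle of $P_i$ contains the edge $t_jv_j$. Let $A$ be the tetrahedron over this triangle, and let $B$ be the pyramid with apex $c_i$ over the parallelogram at height $j$. Each wall crossed by the path
$$P_i,\ A,\ B,\ \iota A,\ \iota P_i$$
contains either $t_jv_j$ or the parallel edge $\iota(t_jv_j)$. So the plane of each of these walls contains $\xi_j$. Proposition 6.1 applies with $s=N+1$ and $F=6$. ∎

The mesh $\Delta_N$ has at most $30N$ walls, so $\kappa(\Delta_N)\le h_1(\Delta_N)\le30N$. Theorems 4.3 and 5.3 are therefore sharp up to absolute constant factors.

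### 6.2. Tetrahedra and pyramids

If the valence may grow, then five facets per cell suffice.

**Theorem 6.3.** *For every $N\ge9$ there is a subdivision $\Gamma_N$ of a convex polytope in $\mathbb R^3$ into $2N$ tetrahedra and $4N$ quadrilateral pyramids, with at most $4N$ cells at each vertex, such that $\wp^r(\Gamma_N)\ge N(r+1)-2$ for all $r\ge0$.*

*Proof.* Let $W$ be the $x$-axis, and let $u,u',w',w$ be its points with $x=-2,-1,1,2$. Choose angles $0<\theta_0<\dots<\theta_{2N}<\pi$, and put $p_j=(0,\cos\theta_j,\sin\theta_j)$. The tetrahedra $u\,w\,p_{j-1}\,p_j$ subdivide a convex polytope.

For the $N$ odd indices $j$, choose distinct points $\xi_j$ strictly between $u'$ and $w'$. Let $b_j$ be the midpoint of $\xi_jp_j$. The triangle $u\,w\,p_j$ is subdivided into the convex quadrilaterals
$$A_j=u\,u'\,b_j\,p_j,\qquad B_j=w\,w'\,b_j\,p_j,$$
and the triangle $u'w'b_j$. The cells of $\Gamma_N$ are the cones over these three polygons from $p_{j-1}$ and from $p_{j+1}$. For even $j$, the triangle $u\,w\,p_j$ is divided by the segments $u'p_j$ and $w'p_j$ from either side, so the cells meet face to face. The vertices $u'$ and $w'$ lie in $4N$ cells, and all other vertices lie in fewer.

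The $2N$ pyramids containing the edge $uu'$ form a $W$-cluster, and so do the $2N$ pyramids containing $w'w$. The pyramids over $A_j$ and $B_j$ with apex $p_{j+1}$ share the wall $b_jp_jp_{j+1}$, whose plane contains $\xi_j$. Apply Proposition 6.1 with $s=N$, $F=5$ and $d=N(r+1)-2$. ∎

### 6.3. Higher dimensions

**Corollary 6.4.** *Let $n\ge3$ and $r\ge0$.*

1. *The number $\wp^r$ is unbounded on subdivisions of boxes in $\mathbb R^n$ with at most $2n$ facets per cell and at most ten cells at each vertex.*
2. *Let $F\ge n+2$, and let $M\ge54$ be a multiple of $6$. The maximum $\wp_{\max}$ of $\wp^r$ over all meshes in $\mathbb R^n$ with $M$ cells, each with at most $F$ facets, satisfies*
$$\tfrac16M(r+1)-n+1\ \le\ \wp_{\max}\ \le\ \tfrac12FM(r+1)-n-1 .$$

*Proof.* Let $\Delta'$ be either $\Delta\times[0,1]$ or the cone over $\Delta$ from a point outside its affine span. In suitable coordinates its spline module is $S[t]$. The corresponding defect $\delta'$ satisfies $\delta'(d)-\delta'(d-1)=\delta(d)$, so $\wp^r(\Delta')=\wp^r(\Delta)-1$.

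Taking the product adds two facets to each cell and preserves the number of cells at a vertex. Applying it $n-3$ times to $\Delta_N$ proves (1).

Taking the cone adds one facet to each cell. Applying it $n-3$ times to $\Gamma_{M/6}$ gives the lower bound in (2). The upper bound follows from Theorem 4.3, since there are at most $FM/2$ walls. ∎

*Remark 6.5.* In Proposition 6.1, restriction to $W$ on $C$ and on $C'$ gives two different ring homomorphisms that agree in degrees below $s(r+1)$. Hence the spline ring of $\Delta_N$ needs a generator of degree at least $(N+1)(r+1)$, both as an algebra and as an $R$-module. So the degrees of generators admit no local bound either.

*Remark 6.6.* We have determined orders of growth, not optimal constants. The meshes above also rely on parallel or collinear edges, and we make no claim that the lower bounds persist under generic perturbation.
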